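\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp uniqueness classes for the stochastic Thiele equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thiele's equation identifies the prospective reserve only within a class of functions in which it has no other solution. We determine these classes for path-dependent multi-state models. The state space may be any standard Borel space, the transition rates may have atoms and poles and may cause explosion, and the payments need only be integrable. For each model and each weight, we give a necessary and sufficient condition for the reserve to be the only solution of the prescribed growth. For growth in the number of transitions, we obtain a sharp integral test that contains both the non-explosion criterion for birth processes and the Denjoy--Carleman condition. As an application, we compare actuarial bases whose reset points are unrelated.
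\end{abstract}

\section{Introduction}

For Markov chains, Thiele's equation is a finite linear system whose unique solvability is classical~\cite{Hoem69,MS97}. Once rates and payments depend on the whole past, the system becomes infinite, and uniqueness depends on how fast a solution may grow. This matters for safe-side calculations and Cantelli-type invariances, which are proved by recognizing a candidate as a solution and appealing to uniqueness.

Stochastic Thiele equations go back to~\cite{Norberg92} and were developed further in~\cite{CD20,CF21}. Christiansen and Furrer~\cite[Theorem~7.2]{CF24} gave a version that holds on every path and allows for atoms and poles in the cumulative transition rates. They take a finite state space, a finite horizon, and payments of polynomial growth in the number of transitions. Every cycle of states must contain a uniformly bounded rate, and the solution is sought among bounded processes. This class is too small even for some of the payments they admit, see Example~\ref{ex:unbounded}.

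In this paper, we remove these restrictions and find the exact limits of uniqueness. Whenever the expected discounted absolute payments are finite, the reserve $V$ solves
\begin{align*}
0=V_h(\d t)+B_h(\d t)-V_h(t-)\Phi_h(\d t)+\int_{\cZ}\big(b_h(t,j)+V_h^j(t)-V_h(t)\big)\Lambda_h(\d t,\d j)
\end{align*}
along every history $h$. Theorem~\ref{thm:main} decides, for every model and every weight $g$, whether another solution of growth $g$ exists. Theorem~\ref{thm:growth} makes the answer explicit. In its simplest case, the horizon is finite and the total intensity after $n$ transitions is comparable to $\lambda_n$. For an arbitrary sequence $M_n\geq1$, solutions of order $M_n$ after $n$ transitions are then unique if and only if
\begin{align}\label{eq:test}
\int_1^\infty\frac{\log^+\Theta(r)}{r^2}\,\d r=\infty,\qquad \Theta(r):=\sup_{n\geq0}\frac1{M_n}\prod_{k<n}\max\Big\{1,\frac r{\lambda_k}\Big\}.
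\end{align}
No regularity of either sequence is needed. Sufficiency requires only an upper bound on the cumulative rates, and it covers all models of~\cite{CF24} with $\lambda_n=1$, when the transitions with bounded rates are counted. There, boundedness may be relaxed to growth of order $(n\log n)^n$. For a disability model with recovery, uniqueness fails at order $(n\log^\gamma n)^n$ for every $\gamma>1$.

For Markov processes, the link between bounded solutions and explosion is due to Feller~\cite{Feller40} and Reuter~\cite{Reuter57}; see~\cite{FMS14} for the inhomogeneous backward equation and~\cite{CDP21} for Thiele's equation on general state spaces. Our existence proof follows Feller's iteration. Confortola, Fuhrman, and Jacod~\cite{CFJ16} reduce backward stochastic differential equations to equations along histories, as we do, and prove uniqueness in weighted $L^1$-spaces for continuous compensators. They leave open whether other solutions exist, even for a Poisson process; Remark~\ref{rem:bsde} answers this. More recently, Desmettre and Hornung~\cite{DH26} solved a nonlinear equation on the finite-state canonical space of~\cite{CF24}, and Christiansen and Wendt~\cite{CW26} characterized reserves almost surely by unbiasedness conditions. We treat the linear equation only, but our uniqueness classes reach beyond integrability.

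The test~\eqref{eq:test} is an analogue of T\"acklind's theorem for the heat equation~\cite{Tacklind36}; see~\cite{Huang12} for uniqueness classes on graphs. Its origin is visible for the Poisson process. If a solution of the homogeneous equation depends only on $n$ and $t$, then $u_n'+u_{n+1}-u_n=0$, so $e^{-t}u_n$ is, up to sign, the $n$th derivative of $e^{-t}u_0$. This special case is thus governed by the Denjoy--Carleman theorem~\cite[Theorem~19.11]{Rudin87}, of which there are also versions for generalized derivatives~\cite{Badalyan74}. Path-dependent solutions have no such description. Instead, we turn a second solution into an explosive model by a change of measure in the manner of F\"ollmer~\cite{Follmer72}, and we bound the entropy needed to force the explosion.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:sub} collects the technical tools. The general uniqueness criterion is proved in Section~\ref{sec:thiele} and the integral test in Section~\ref{sec:growth}. Section~\ref{sec:comparison} compares arbitrary pairs of models.

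\section{Canonical insurance model}\label{sec:model}

Let $\cZ$ be a standard Borel space. A \textbf{history} is a sequence $h=((t_0,z_0),\ldots,(t_n,z_n))$ with $0=t_0<\cdots<t_n<\infty$ and states $z_0\neq z_1\neq\cdots\neq z_n$. We put $|h|:=n$, $t_h:=t_n$, and $z_h:=z_n$, and we write $h\oplus(t,j)$ for $h$ extended by a transition to $j$ at time $t$. A \textbf{position} is a pair $x=(h,s)$ with $s\geq t_h$; the letters $h$ and $s$ denote the coordinates of $x$ throughout. All functions are Borel. For a function $U$ of positions, let
\begin{align*}
U_h(t):=U(h,t),\qquad U_h^j(t):=U(h\oplus(t,j),t).
\end{align*}
For finite $\cZ$, such functions correspond to the state-wise processes of~\cite{CF24}: $U^i(t)(\omega)$ is the value of $U$ at the position that agrees with $\omega$ before $t$ and is in state $i$ at $t$.

\begin{assumption}\label{as:model}\leavevmode
\begin{itemize}
\item[(a)] The \textbf{transition rate} $\Lambda_h(\d t,\d j)$ is a kernel carried by $(t_h,\infty)\times(\cZ\setminus\{z_h\})$. Its marginal $\Lambda_h(\d t):=\Lambda_h(\d t,\cZ)$ has atoms $\Delta\Lambda_h\leq1$, and for each $s\geq t_h$ there is a $t>s$ with $\Lambda_h((s,t])<\infty$. A time $r$ with $\Lambda_h((s,r))=\infty$ for all $s<r$ is a \textbf{reset point}. Reset points carry no mass.
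\item[(b)] The \textbf{interest rate} $\Phi_h(\d t)$ and the \textbf{sojourn payments} $B_h(\d t)$ are signed kernels on $(t_h,\infty)$ of finite variation on bounded intervals, with $\Delta\Phi_h>-1$. The \textbf{transition payments} $b_h(t,j)$ are real-valued.
\end{itemize}
\end{assumption}

The model has \textbf{finite horizon} $T$ if all three kernels vanish after $T$. We call $(s,t]$ \textbf{regular} for $h$ if $\Lambda_h((s,t])<\infty$. This means that $t<\rho(x)$, where $\rho(x)\in(s,\infty]$ is the first reset point after $s$. Splitting along regular intervals with rational end points writes $\Lambda$ as a countable sum of finite kernels, so Tonelli's theorem applies and parameter integrals are Borel.

With $\Lambda_h^c$ the continuous part of $\Lambda_h$, the probability of no transition in $(s,t]$ is
\begin{align*}
p_h(s,t):=e^{-\Lambda_h^c((s,t])}\prod_{s<v\leq t}\big(1-\Delta\Lambda_h(v)\big),\quad s\leq t<\rho(x),
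\end{align*}
and $p_h(s,t):=0$ for $t\geq\rho(x)$. It tends to zero as $t\uparrow\rho(x)<\infty$. It is multiplicative, $p_h(s,t)=p_h(s,v)p_h(v,t)$, and on regular intervals it satisfies the forward and backward equations~\cite{GJ90}
\begin{align}\label{eq:p}
1-p_h(s,t)=\int_{(s,t]}p_h(s,v-)\Lambda_h(\d v)=\int_{(s,t]}p_h(v,t)\Lambda_h(\d v).
\end{align}
The position right after the next transition is drawn from the sub-Markov kernel
\begin{align*}
Pu(x):=\int_{(s,\infty)\times\cZ}p_h(s,v-)u_h^j(v)\Lambda_h(\d v,\d j).
\end{align*}
Let $\PP_x$ be the law of the chain $X_m=(H_m,\tau_m)$ with kernel $P$ and $X_0=x$. Let $N\leq\infty$ be its number of steps, $\zeta_m:=z_{H_m}$, and $\tau_{N+1}:=\infty$. This is the usual construction of a marked point process from its compensator~\cite{Jacod75}. Since $\PP_x[\tau_1\geq v]=p_h(s,v-)$, Tonelli's theorem gives, for $\psi\geq0$,
\begin{align}\label{eq:comp}
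\E_x\bigg[\sum_{m=1}^N\psi(H_{m-1},\tau_m,\zeta_m)\bigg]=\E_x\bigg[\sum_{m=0}^N\int_{(\tau_m,\tau_{m+1}]\times\cZ}\psi(H_m,v,j)\Lambda_{H_m}(\d v,\d j)\bigg].
\end{align}

The savings account $\kappa>0$ starts at one and satisfies $\kappa_h(\d t)=\kappa_h(t-)\Phi_h(\d t)$ and $\kappa_h^j(t)=\kappa_h(t)$. Each $\kappa_h$ and $1/\kappa_h$ is bounded on bounded intervals. We write $\tilde U:=U/\kappa$. The \textbf{prospective reserve} $V$ is given by
\begin{align*}
\tilde V(x):=\E_x\bigg[\sum_{m=0}^N\int_{(\tau_m,\tau_{m+1}]}\frac{B_{H_m}(\d v)}{\kappa_{H_m}(v)}+\sum_{m=1}^N\frac{b_{H_{m-1}}(\tau_m,\zeta_m)}{\kappa(X_m)}\bigg],
\end{align*}
so payments cease at explosion. Let $W$ be defined in the same way from $|B|$ and $|b|$.

\begin{definition}
A tuple $(\Lambda,\Phi,B,b)$ is a \emph{canonical insurance model} if it satisfies Assumption~\ref{as:model} and $W$ is finite at every position.
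\end{definition}

From now on, such a model is given. Put
\begin{align*}
f_t(x):=\int_{(s,t]}\frac{p_h(s,v-)}{\kappa_h(v)}\Big(B_h(\d v)+\int_\cZ b_h(v,j)\Lambda_h(\d v,\d j)\Big),\qquad f:=f_\infty.
\end{align*}
Then $\tilde V=\sum_{n\geq0}P^nf$, and $\tilde W$ is a similar series with nonnegative terms. Hence
\begin{align}\label{eq:pot}
\tilde V=f+P\tilde V,\qquad |V|\leq W,\qquad P\tilde W\leq\tilde W,\qquad P^n\tilde W\downarrow0.
\end{align}

\section{Solutions and subsolutions}\label{sec:sub}

A function $U$ is \textbf{locally integrable} if $U_h^j(v)$ is $\Lambda_h$-integrable over $(s,t]\times\cZ$ for all regular intervals. This holds whenever $P|U|$ is finite everywhere. Indeed, the finitely many atoms of size one cut a regular interval into pieces $(s',t']$ on which $p_h(s',v-)$ is bounded away from zero. For the same reason, $V$ and $b$ are integrable over regular intervals. If $U$ is locally integrable and $U_h$ is c\`adl\`ag of finite variation on $[s,t]$, we define on the regular interval $(s,t]$ the measure
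\begin{align*}
\Gamma_h^U(\d v):=U_h(\d v)+B_h(\d v)-U_h(v-)\Phi_h(\d v)+\int_\cZ\big(b_h(v,j)+U_h^j(v)-U_h(v)\big)\Lambda_h(\d v,\d j).
\end{align*}

\begin{definition}
A function $U$ \emph{solves the stochastic Thiele equation} if $\Gamma_h^U$ is defined and vanishes on every regular interval of every history, and if for all $x$
\begin{align}\label{eq:bc}
\lim_{t\uparrow\rho(x)}p_h(s,t)\tilde U_h(t)=0.
\end{align}
\end{definition}

For a finite horizon, \eqref{eq:bc} with $\rho(x)=\infty$ is the terminal condition $U_h(t)=0$ for $t\geq T$. At a reset point, \eqref{eq:bc} is automatic if $U_h$ is bounded nearby. So the bounded solutions of~\cite{CF24} are solutions in our sense. For $s\leq t<\rho(x)$, let
\begin{align*}
S_tu(x):=p_h(s,t)u_h(t)+\int_{(s,t]\times\cZ}p_h(s,v-)u_h^j(v)\Lambda_h(\d v,\d j).
\end{align*}

\begin{proposition}\label{prop:local}\leavevmode
\begin{itemize}
\item[(a)] Whenever $\Gamma_h^U$ is defined on $(s,t]$, it holds that
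\begin{align}\label{eq:defect}
S_t\tilde U(x)+f_t(x)-\tilde U(x)=\int_{(s,t]}\frac{p_h(s,v-)}{\kappa_h(v)}\Gamma_h^U(\d v).
\end{align}
\item[(b)] If $P|u|<\infty$ and $u=f+Pu$, then $\kappa u$ solves the stochastic Thiele equation.
\end{itemize}
\end{proposition}

\begin{proof}
Integration by parts and~\eqref{eq:p} give
\begin{align*}
\kappa_h(v)\tilde U_h(\d v)&=U_h(\d v)-U_h(v-)\Phi_h(\d v),\\
\d\big(p_h(s,v)\tilde U_h(v)\big)&=p_h(s,v-)\big(\tilde U_h(\d v)-\tilde U_h(v)\Lambda_h(\d v)\big),
\end{align*}
and (a) follows. For (b), fix a regular interval $(s,t]$ and put
\begin{align*}
F(\d v):=\frac{B_h(\d v)}{\kappa_h(v)}+\int_\cZ\Big(\frac{b_h(v,j)}{\kappa_h(v)}+u_h^j(v)\Big)\Lambda_h(\d v,\d j).
\end{align*}
By multiplicativity,
\begin{align*}
u_h(s')=p_h(s',t)u_h(t)+\int_{(s',t]}p_h(s',v-)F(\d v),\quad s\leq s'\leq t.
\end{align*}
Inserting the backward equation~\eqref{eq:p} into both terms and applying Fubini's theorem yields
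\begin{align*}
u_h(s')=u_h(t)+F((s',t])-\int_{(s',t]}u_h(v)\Lambda_h(\d v).
\end{align*}
So $u_h$ is c\`adl\`ag of finite variation on $[s,t]$ and $\Gamma_h^{\kappa u}=0$. Finally, $p_h(s,t)u_h(t)$ equals the tail $\int_{(t,\rho(x))}p_h(s,v-)F(\d v)$ of an absolutely convergent integral, which gives~\eqref{eq:bc}.
\end{proof}

Applied to the payments $(|B|,|b|)$, the proposition shows that $S_t\tilde W\leq\tilde W$ and that $W$ satisfies~\eqref{eq:bc}.

\begin{definition}
A \emph{subsolution} is a locally integrable function $c$ with values in $[0,\infty)$ such that $c\leq Pc$ and $c(x)\leq S_tc(x)$ for $s\leq t<\rho(x)$. A \emph{weight} is a function $g$ with values in $(0,\infty)$ such that each $g_h$ is bounded away from zero on bounded intervals. For a weight $g$, and also for $g=0$, let
\begin{align*}
\cY(g):=\big\{U:|\tilde U|\leq a(g+\tilde W)\text{ for some constant }a\big\}.
\end{align*}
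\end{definition}

The inequality $c\leq Pc$ follows from $c\leq S_tc$ if $\kappa c$ satisfies~\eqref{eq:bc}. Every class $\cY(g)$ contains $V$. If $g_h$ is bounded on bounded intervals, its members satisfy~\eqref{eq:bc} at the reset points of $\Lambda_h$ automatically.

\begin{proposition}\label{prop:max}
Let $g\geq0$ be such that zero is the only subsolution below $g$. Then every subsolution $c\leq a(g+\tilde W)$, $a>0$, vanishes.
\end{proposition}

\begin{proof}
Since $S_t\tilde W\leq\tilde W$ and $P\tilde W\leq\tilde W$, the function $(c/a-\tilde W)^+$ is a subsolution below $g$. Hence $c\leq a\tilde W$, and so $c\leq P^nc\leq aP^n\tilde W\to0$ by~\eqref{eq:pot}.
\end{proof}

In the opposite direction, a subsolution can be trimmed to a solution. We regard it as a system of capacities on the tree of histories and send a flow through it, as in the max-flow min-cut theorem~\cite{FF56}.

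\begin{proposition}\label{prop:flow}
Let $g$ be a weight and $c\leq g$ a subsolution with $c(x_0)>0$. Then there are a function $u$ and a constant $a$ with $u=Pu$, $0\leq u\leq ag$, and $u(x_0)=c(x_0)$.
\end{proposition}

\begin{proof}
Consider a position $x$ and an amount $\beta\in[0,c(x)]$. The function
\begin{align*}
F(t):=\int_{(s,t]\times\cZ}p_h(s,v-)c_h^j(v)\Lambda_h(\d v,\d j)
\end{align*}
is finite for $t<\rho(x)$, and $F(\rho(x)-)=Pc(x)\geq\beta$. At the atoms of $F$ put $\vartheta:=\Delta(F\wedge\beta)/\Delta F$, and elsewhere put $\vartheta:=\one_{\{F<\beta\}}$. Then $0\leq\vartheta\leq1$ and $\int_{(s,t]}\vartheta\,\d F=F(t)\wedge\beta$. Define
\begin{align*}
u_h^j(v):=\vartheta(v)c_h^j(v)\quad(v>s),\qquad u_h(t):=Pu(h,t)\quad(t\geq s).
\end{align*}
Multiplicativity and the subsolution property give, for $s\leq t<\rho(x)$,
\begin{align*}
p_h(s,t)u_h(t)=(\beta-F(t))^+\leq p_h(s,t)c_h(t).
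\end{align*}
Thus $u(x)=\beta$, and $u_h(t)\leq c_h(t)$ if $p_h(s,t)>0$. If $p_h(s,t)=0$, then $F(t)=Pc(x)\geq\beta$, so $\vartheta$ vanishes after $t$ and $u_h(t)=0$.

Start at $x_0=(h_0,s_0)$ with the amount $c(x_0)$. Repeat the step at each position $(h\oplus(v,j),v)$ with the amount $u_h^j(v)$ assigned to it. All operations are Borel. By induction on the length of the history, we obtain $0\leq u=Pu\leq c$ on the positions that continue $x_0$.

Among the other positions, put $u:=0$ on those whose history is not an initial segment of $h_0$; there $Pu=0$ too. On the initial segments of $h_0$, starting with $h_0$ itself and proceeding to shorter ones, define the missing values by $u:=Pu$. These values are at most $c(x_0)$, concern finitely many histories, and vanish after time $s_0$. As $g$ is a weight, $u\leq ag$ for some $a$.
\end{proof}

\section{Stochastic Thiele equation}\label{sec:thiele}

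Given a weight $g$, define for $u\geq0$
\begin{align*}
\mathcal Tu(x):=Pu(x)\wedge\inf_{s\leq t<\rho(x)}\bigg(p_h(s,t)g_h(t)+\int_{(s,t]\times\cZ}p_h(s,v-)u_h^j(v)\Lambda_h(\d v,\d j)\bigg).
\end{align*}
This is the dynamic programming operator of a stopping problem in which stopping costs $g$. The iterate $\mathcal T^kg$ corresponds to the rule that one must stop at the $k$th future transition, should it occur.

\begin{theorem}[Stochastic Thiele equation]\label{thm:main}
In every canonical insurance model, the prospective reserve $V$ solves the stochastic Thiele equation, and it is the only solution in $\cY(0)$. For a weight $g$, the following statements are equivalent:
\begin{itemize}
\item[(a)] The reserve $V$ is the only solution in $\cY(g)$.
\item[(b)] Zero is the only subsolution below $g$.
\end{itemize}
If each $g_h$ is right-continuous and $Pg<\infty$, they are also equivalent to:
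\begin{itemize}
\item[(c)] The iterates $\mathcal T^kg$ converge to zero at every position.
\end{itemize}
\end{theorem}

In particular, the validity of (a) depends only on $\Lambda$ and $g$.

\begin{example}[Bounded solutions]\label{ex:bounded}
Every subsolution $c\leq1$ satisfies $c(x)\leq P^k1(x)\downarrow\PP_x[N=\infty]$. The limit is invariant under $P$ and hence is itself a subsolution. So uniqueness holds in $\cY(1)$ if and only if $\PP_x[N=\infty]=0$ for all $x$. For a finite horizon, non-explosion is therefore the exact replacement for the cycle condition in~\cite[Assumption~3.1(d)]{CF24}.
\end{example}

\begin{example}[Unbounded reserve]\label{ex:unbounded}
Take two states with unit intensities up to time $T$, no interest, $B=0$, and $b_h=2|h|+1$. The cumulative payment is the square of the number of transitions, which is an admissible cash flow in~\cite{CF24}. For $t\leq T$,
\begin{align*}
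V_h(t)=(2|h|+1)(T-t)+(T-t)^2.
\end{align*}
This is unbounded. The boundedness assertion in~\cite[Theorem~7.2]{CF24} thus cannot hold for all cash flows considered there, and a larger class is needed.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:pot} and Proposition~\ref{prop:local}(b), $V$ is a solution. Let $g=0$ or let (b) hold, and let $U\in\cY(g)$ be a solution. By~\eqref{eq:defect}, the difference $u:=\tilde U-\tilde V$ satisfies $u=S_tu$. Together with~\eqref{eq:bc}, this shows that $|u|$ is a subsolution, and it vanishes by Proposition~\ref{prop:max}.

If (b) fails, let $u$ be the function from Proposition~\ref{prop:flow}. Then $V+\kappa u$ lies in $\cY(g)$, differs from $V$, and is a solution by Proposition~\ref{prop:local}(b). So (a) fails.

Now let $g$ be right-continuous with $Pg<\infty$. For $0\leq u\leq g$, the infimum in $\mathcal Tu$ may be restricted to $t=s$ and rational $t$, so $\mathcal Tu$ is Borel. The operator $\mathcal T$ is monotone and $\mathcal Tu\leq g$. Hence $\mathcal T^kg$ decreases to a limit $g^*$. Dominated convergence and an interchange of infima give $g^*=\mathcal Tg^*$. Every subsolution $c\leq g$ satisfies $c\leq\mathcal Tc$, and therefore $c\leq g^*$. On the other hand, restricting the infimum to times from $t$ onwards and using multiplicativity yields
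\begin{align*}
g^*(x)\leq p_h(s,t)\,\mathcal Tg^*(h,t)+\int_{(s,t]\times\cZ}p_h(s,v-)(g^*)_h^j(v)\Lambda_h(\d v,\d j)=S_tg^*(x).
\end{align*}
Also $g^*\leq Pg^*<\infty$. Thus $g^*$ is the largest subsolution below $g$, and (b) is equivalent to (c).
\end{proof}

\section{Growth classes}\label{sec:growth}

Fix a Borel set $J$ of triples $(h,t,j)$, the \textbf{counted transitions}. Let $K(h)$, also written $K(x)$, be the number of counted transitions in $h$. Fix sequences $\lambda_n\in(0,\infty)$ and $M_n\in[1,\infty)$, $n\geq0$. We study the weight $M_K(x):=M_{K(x)}$.

\begin{assumption}[Upper bound]\label{as:upper}\leavevmode
\begin{itemize}
\item[(a)] For all $x$, it holds that $\PP_x[N=\infty,\ \sup_mK(X_m)<\infty]=0$.
\item[(b)] For every infinite sequence $(t_m,z_m)_{m\geq0}$ whose initial segments $h_m$ are histories,
\begin{align*}
\sum_{m\geq0}\frac1{\lambda_{K(h_m)}}\int_{(t_m,t_{m+1}]\times\cZ}\one_J(h_m,v,j)\Lambda_{h_m}(\d v,\d j)<\infty.
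\end{align*}
\end{itemize}
\end{assumption}

Condition (a) is void if all transitions are counted. Condition (b) holds if the horizon is finite and the counted transitions have total intensity at most a multiple of $\lambda_{K(h)}$. It also allows atoms, and the sum need not be bounded uniformly over the sequences.

\begin{assumption}[Lower bound]\label{as:lower}
There are $T,\varepsilon>0$ and a nonempty Borel set $\cZ_0\subset\cZ$ such that, whenever $z_h\in\cZ_0$, all transitions into $\cZ_0$ are counted and
\begin{align*}
\Lambda_h(\d t,\cZ_0)\geq\varepsilon\lambda_{K(h)}\,\d t,\qquad\Lambda_h(\d t,\cZ\setminus\cZ_0)\leq\varepsilon^{-1}\,\d t\qquad\text{on }(t_h,T].
\end{align*}
\end{assumption}

\begin{theorem}[Sharp growth condition]\label{thm:growth}\leavevmode
\begin{itemize}
\item[(a)] If Assumption~\ref{as:upper} and~\eqref{eq:test} hold, then $V$ is the only solution in $\cY(M_K)$.
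\item[(b)] If Assumption~\ref{as:lower} holds and~\eqref{eq:test} fails, then for each $i\in\cZ_0$ there is a solution $U\geq V$ in $\cY(M_K)$ that exceeds $V$ at the initial position $((0,i),0)$.
\end{itemize}
Under both assumptions, uniqueness in $\cY(M_K)$ is therefore equivalent to~\eqref{eq:test}.
\end{theorem}

We first restate the test. It fails exactly when the rates $\lambda_n$ can be raised to explosive rates $\mu_n$ at a cost of order $M_n$.

\begin{proposition}\label{prop:seq}
The integral in~\eqref{eq:test} is finite if and only if there are numbers $\mu_n\geq\lambda_n$ with
\begin{align}\label{eq:primal}
\sum_n\frac1{\mu_n}<\infty,\qquad\sup_n\frac1{M_n}\prod_{k<n}\frac{\mu_k}{\lambda_k}<\infty.
\end{align}
\end{proposition}

\begin{proof}
Assume~\eqref{eq:primal}. Since $\max\{1,r/\lambda_k\}\leq(\mu_k/\lambda_k)\max\{1,r/\mu_k\}$, the function $\Theta(r)$ is at most a constant times $\prod_k\max\{1,r/\mu_k\}$. The integral is finite because $\int_0^\infty r^{-2}\log^+(r/\mu)\,\d r=1/\mu$.

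Conversely, let the integral be finite. For $n\geq1$ put $F_n(r):=\sum_{k<n}\log^+(r/\lambda_k)$, and let $r_n$ be the largest $r$ with $F_n(r)\leq\log M_n$. Define
\begin{align*}
\mu_k:=\max\Big\{\lambda_k,\inf_{n>k}r_n\Big\}.
\end{align*}
Then $\sum_{k<n}\log(\mu_k/\lambda_k)\leq F_n(r_n)\leq\log M_n$. If $\mu_k<r$, there is an $n>k$ with $F_n(r)>\log M_n$, and so
\begin{align*}
\log\Theta(er)\geq F_n(er)-F_n(r)\geq\#\{l<n:\lambda_l\leq r\}\geq\#\{l\leq k:\mu_l<r\}.
\end{align*}
Hence $\#\{k:\mu_k<r\}\leq\log^+\Theta(er)$. Integrating against $r^{-2}\,\d r$ over $[1,\infty)$ gives $\sum_k\min\{1,1/\mu_k\}<\infty$, and thus $\sum_k1/\mu_k<\infty$.
\end{proof}

\begin{example}[Regular sequences]\label{ex:regular}
For $M_n=1$, Proposition~\ref{prop:seq} turns~\eqref{eq:test} into $\sum_n1/\lambda_n=\infty$, the non-explosion criterion for birth processes. Next, let both $M_n$ and $\mu_n:=\lambda_nM_{n+1}/M_n$ be non-decreasing. Then~\eqref{eq:test} is equivalent to
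\begin{align*}
\sum_n\frac{M_n}{\lambda_nM_{n+1}}=\infty.
\end{align*}
Indeed, if the series converges, these $\mu_n$ satisfy~\eqref{eq:primal}. If it diverges, use
\begin{align*}
M_0\Theta(r)\geq\sup_n\prod_{k<n}\frac r{\mu_k}=\prod_k\max\Big\{1,\frac r{\mu_k}\Big\}
\end{align*}
and $\int_1^\infty r^{-2}\log^+(r/\mu)\,\d r\geq\min\{1,1/\mu\}$. For $\lambda_n=1$ this is the Denjoy--Carleman condition.
\end{example}

\begin{example}[Disability with recovery]
Consider the states active, disabled, and dead on a finite horizon, and count all transitions. Let the intensities be bounded, and let those of disability and recovery be bounded away from zero. They may depend on the past in any way. Both assumptions hold with $\lambda_n=1$. For $\gamma\geq0$, the growth $M_n=n!\prod_{k<n}\log^\gamma(k+e)$ gives uniqueness if and only if $\gamma\leq1$. If the disability and recovery intensities are instead comparable to $|h|+1$, the same dichotomy holds for $M_n=\prod_{k<n}\log^\gamma(k+e)$.
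\end{example}

We use the following consequence of the change of variables $y=A(v)$. If $A$ is non-decreasing and right-continuous on an interval $I$ with left end point $s$, and $\psi\geq0$ is non-increasing, then
\begin{align}\label{eq:clock}
\int_{I\setminus\{s\}}\psi(A(v))A(\d v)\leq\int_{A(s)}^\infty\psi(y)\,\d y.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(a) Suppose that $c\leq M_K$ is a subsolution with $c(x_0)>0$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:seq}, it suffices to find numbers $\mu_n\geq\lambda_n$ satisfying~\eqref{eq:primal}.

\emph{Change of measure.} On $\{c>0\}$ we have $0<c\leq Pc<\infty$, so $P(x,\d y)c(y)/Pc(x)$ is a Markov kernel on this set. Let $\QQ$ be the law of its chain started at $x_0$; under $\QQ$ the chain makes infinitely many steps. The density of the first $m$ steps with respect to $\PP_{x_0}$ is $\prod_{l<m}c(X_{l+1})/Pc(X_l)\leq c(X_m)/c(x_0)$. Therefore, for every function $Y\geq0$ of $X_0,\ldots,X_m$,
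\begin{align}\label{eq:density}
\E_\QQ[Y]\leq\frac1{c(x_0)}\E_{x_0}\big[YM_{K(X_m)};\,N\geq m\big].
\end{align}
Take $Y=\one_{\{K(X_m)\leq k\}}$ and let $m\to\infty$. Assumption~\ref{as:upper}(a) then shows that $K(X_m)\to\infty$ almost surely under $\QQ$.

\emph{Waiting times.} For $n\geq k_0:=K(x_0)$, let $\sigma_n$ be the first $m$ with $K(X_m)=n$, with $\sigma_n:=\infty$ if there is none. On $\{\sigma_{n+1}<\infty\}$ put
\begin{align*}
D_n:=\frac1{\lambda_n}\sum_{\sigma_n\leq m<\sigma_{n+1}}\int_{(\tau_m,\tau_{m+1}]\times\cZ}\one_J(H_m,v,j)\Lambda_{H_m}(\d v,\d j).
\end{align*}
We claim that, on $\{\sigma_n<\infty\}$ and for $r>0$,
\begin{align}\label{eq:laplace}
\E_{x_0}\big[e^{-rD_n};\,\sigma_{n+1}<\infty\,\big|\,X_0,\ldots,X_{\sigma_n}\big]\leq\frac{\lambda_n}r.
\end{align}
Restart the chain at $X_{\sigma_n}$, and let $A(v)$ be the rate of counted transitions accumulated from there up to and including time $v$. For $\tau_m<v\leq\tau_{m+1}$, this is a function of $(H_m,v)$. It is almost surely finite, since no sojourn reaches a reset point. At the next counted transition it equals $\lambda_nD_n$. By~\eqref{eq:comp}, the left-hand side of~\eqref{eq:laplace} is the expectation of $\int e^{-rA(v)/\lambda_n}A(\d v)$, taken up to and including that transition, or over the remaining lifetime of the process if there is none. Now~\eqref{eq:clock} proves the claim.

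\emph{Entropy bound.} By Assumption~\ref{as:upper}(b), $\sum_nD_n$ is finite almost surely under $\QQ$. Choose $C$ such that $G:=\{\sum_nD_n\leq C\}$ has $\QQ[G]>0$. For $n\geq k_0$ put
\begin{align*}
d_n:=2^{-n}+\E_\QQ[D_n\,|\,G],\qquad\mu_n:=\max\Big\{\lambda_n,\frac1{ed_n}\Big\},
\end{align*}
and put $\mu_n:=\lambda_n$ for $n<k_0$. Since $\sum_nd_n\leq2+C$, we have $\sum_n1/\mu_n<\infty$. For $n\geq k_0$, define on $\{\sigma_n<\infty\}$
\begin{align*}
Y_n:=\prod_{k<n:\,\mu_k>\lambda_k}\frac{e^{-D_k/d_k}}{\lambda_kd_k}.
\end{align*}
Repeated use of~\eqref{eq:laplace} with $r=1/d_k$ gives $\E_{x_0}[Y_n;\sigma_n<\infty]\leq1$. Applying~\eqref{eq:density} to $Y_n\one_{\{\sigma_n=m\}}$ and summing over $m$, we obtain $\E_\QQ[Y_n]\leq M_n/c(x_0)$. Finally, Jensen's inequality yields
\begin{align*}
\prod_{k<n}\frac{\mu_k}{\lambda_k}=\prod_{k<n:\,\mu_k>\lambda_k}\frac{e^{-1}}{\lambda_kd_k}\leq\exp\E_\QQ[\log Y_n\,|\,G]\leq\E_\QQ[Y_n\,|\,G]\leq\frac{M_n}{c(x_0)\QQ[G]}.
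\end{align*}
This proves~\eqref{eq:primal}.

(b) Take $\mu_n$ from Proposition~\ref{prop:seq}. With independent standard exponential variables $\xi_k$, put
\begin{align*}
q_n(t):=\PP\Big[\sum_{k\geq n}\frac{\xi_k}{\varepsilon\mu_k}\leq T-t\Big],\qquad\varphi_n(t):=e^{t/\varepsilon}q_n(t)\prod_{k<n}\frac{\mu_k}{\lambda_k}.
\end{align*}
We have $q_0(0)>0$: a remote tail of the series has mean below $T/2$, and the finitely many other terms sum to less than $T/2$ with positive probability. Moreover, $q_n$ vanishes on $[T,\infty)$, $q_n\leq q_{n+1}$, and conditioning on $\xi_n$ gives $q_n'=\varepsilon\mu_n(q_n-q_{n+1})$ on $[0,T]$. Hence $\varphi_n\leq\varphi_{n+1}$ and
\begin{align}\label{eq:phi}
\varphi_n'+\varepsilon\lambda_n(\varphi_{n+1}-\varphi_n)-\varepsilon^{-1}\varphi_n=\varepsilon(\mu_n-\lambda_n)\varphi_n\geq0.
\end{align}
Let $c_h(t):=\one_{\{z_h\in\cZ_0\}}\varphi_{K(h)}(t)$. For $z_h\in\cZ_0$ and $n=K(h)$, we have on regular intervals
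\begin{multline*}
c_h(\d v)+\int_\cZ\big(c_h^j(v)-c_h(v)\big)\Lambda_h(\d v,\d j)\\
=\varphi_n'\,\d v+(\varphi_{n+1}-\varphi_n)\Lambda_h(\d v,\cZ_0)-\varphi_n\Lambda_h(\d v,\cZ\setminus\cZ_0)\geq0
\end{multline*}
by Assumption~\ref{as:lower} and~\eqref{eq:phi}. Identity~\eqref{eq:defect} with zero interest and payments now gives $c\leq S_tc$. For $z_h\notin\cZ_0$ this inequality is trivial. Each $c_h$ is bounded and vanishes after $T$, so also $c\leq Pc$. By~\eqref{eq:primal}, a positive multiple of $c$ is a subsolution below $M_K$. Apply Proposition~\ref{prop:flow} at $x_0=((0,i),0)$ and take $U:=V+\kappa u$.
\end{proof}

\begin{remark}[Backward stochastic differential equations]\label{rem:bsde}
Take two states with unit intensities up to time $T$, and no interest or payments. The transitions form a Poisson process $\Pi$. Evaluated along the path, the solution from Theorem~\ref{thm:growth}(b) gives a solution $(Y,Z)$ of
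\begin{align*}
Y_t+\int_{(t,T]}Z_v\big(\Pi(\d v)-\d v\big)=0
\end{align*}
with $Y\geq0$ and $Y_0>0$, where $Z_v=U_h^j(v)-U_h(v)$. The only solution in the weighted spaces of~\cite{CFJ16} is zero. So the other solutions asked about in~\cite[Section~2.4]{CFJ16} exist, and for this equation~\eqref{eq:test} gives the growth at which they appear.
\end{remark}

We now return to the setting of~\cite{CF24}, where the transitions with uniformly bounded rates can be taken as the counted ones.

\begin{corollary}\label{cor:CF}
Let $\cZ$ and the horizon be finite, and let $\kappa$ and $1/\kappa$ be bounded. Count the transitions from a set of pairs of states that meets every cycle, and suppose that their accumulated rate is at most $C$ along every path. Suppose that the absolute payments along each path with $n$ counted transitions total at most $a\theta^nn!$, where $\theta C<1$. Then $W$ is finite and
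\begin{align*}
|V|\leq a'\Big(\frac\theta{1-\theta C}\Big)^KK!
\end{align*}
for a constant $a'$. If $M_n\geq1$ is non-decreasing and log-convex with $\sum_nM_n/M_{n+1}=\infty$, then every solution of order $M_K$ equals $V$.
\end{corollary}

\begin{proof}
Let $A(x)\leq C$ be the rate of counted transitions accumulated up to the position $x$, and let $K'$ be the number of later counted transitions. We claim that
\begin{align*}
\E_x\bigg[\binom{K'}l\bigg]\leq\frac{(C-A(x))^l}{l!},\quad l\geq0.
\end{align*}
This is clear for $l=0$. For $l\geq1$, sort the $l$-element sets of counted transitions by their first element. The Markov property, the claim for $l-1$, \eqref{eq:comp}, and~\eqref{eq:clock} then bound the left-hand side by $\int_{A(x)}^C(C-y)^{l-1}\,\d y/(l-1)!$, as required.

In particular, $K'$ is almost surely finite and $\PP_x[K'=l]\leq C^l/l!$. Since $|h|\leq|\cZ|(K(h)+1)$, also $N$ is finite. With $n=K(x)$, it follows that $W(x)$ is at most a constant times
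\begin{align*}
\sum_{l\geq0}\theta^{n+l}(n+l)!\,\frac{C^l}{l!}=\frac{\theta^nn!}{(1-\theta C)^{n+1}}.
\end{align*}
Assumption~\ref{as:upper} holds with $\lambda_n=1$, so Theorem~\ref{thm:growth}(a) and Example~\ref{ex:regular} give the last assertion.
\end{proof}

Payments of polynomial growth satisfy the hypothesis for every $\theta>0$, and the same computation then bounds $V$ by a polynomial in $|h|$. The restriction $\theta C<1$ is optimal: in the Poisson model with $T=C$, a terminal payment $\theta^KK!$ has expectation $e^{-C}\sum_n(\theta C)^n$.

\section{Comparison theorems}\label{sec:comparison}

Consider two canonical insurance models on the same state space, and mark the objects of the second by a bar. The comparisons in~\cite[Corollary~8.1 and Theorem~8.4]{CF24} require identical reset points, and the safe-side result also requires $\bar\Lambda-\Lambda$ to have finite variation. We need neither condition. The sums at risk, both formed with the reserve of the first model, are
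\begin{align*}
R_h(t,j):=b_h(t,j)+V_h^j(t)-V_h(t),\qquad\bar R_h(t,j):=\bar b_h(t,j)+V_h^j(t)-V_h(t).
\end{align*}

\begin{theorem}\label{thm:comparison}
Let $g$ be zero or a weight that satisfies Theorem~\ref{thm:main}(b) in the second model. Suppose that, with respect to the second model, $V$ is locally integrable, and $V^+$ belongs to $\bar\cY(g)$ and satisfies~\eqref{eq:bc}. Suppose further that for every history $h$:
\begin{itemize}
\item[(a)] On every interval that is regular for both models,
\begin{multline*}
(\bar B_h-B_h)(\d v)-V_h(v-)(\bar\Phi_h-\Phi_h)(\d v)\\
+\int_\cZ\bar R_h(v,j)\bar\Lambda_h(\d v,\d j)-\int_\cZ R_h(v,j)\Lambda_h(\d v,\d j)\geq0.
\end{multline*}
\item[(b)] At every reset point $r$ of $\Lambda_h$ that is not a reset point of $\bar\Lambda_h$,
\begin{align*}
\big(1+\Delta\bar\Phi_h(r)\big)\liminf_{t\uparrow r}V_h(t)\leq V_h(r)+\Delta\bar B_h(r)+\int_\cZ\bar R_h(r,j)\bar\Lambda_h(\{r\},\d j).
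\end{align*}
\end{itemize}
Then $V\leq\bar V$ at every position.
\end{theorem}

For two models as in~\cite{CF24}, the preliminary hypotheses are automatic. Indeed, $V$ is then bounded by a polynomial in $|h|$, and we may take $g=\bar K!$. With equal payments, (a) follows from the usual sign conditions
\begin{align*}
R_h(v,j)(\bar\Lambda_h-\Lambda_h)(\d v,\d j)\geq0,\qquad V_h(v-)(\bar\Phi_h-\Phi_h)(\d v)\leq0.
\end{align*}
Condition (b) is void if every reset point of the first model is one of the second. Changing the sign of all payments gives the corresponding theorem for $V\geq\bar V$. The two together yield a Cantelli theorem for models with different reset points.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Fix $x$, let $y:=V/\bar\kappa$, and put $m(t):=\bar S_ty(x)+\bar f_t(x)$ for $s\leq t<\bar\rho(x)$. Since $\Gamma_h^V=0$, the measure in (a) equals $\bar\Gamma_h^V$. By~\eqref{eq:defect} and multiplicativity, $m$ is non-decreasing on $[s',t']$ whenever $(s',t']$ is regular for both models.

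Let $r\in(s,\bar\rho(x))$ be a reset point of $\Lambda_h$, and let $\eta$ denote the right-hand side in (b). As $t\uparrow r$,
\begin{align*}
m(r)-m(t)=\frac{\bar p_h(s,r-)}{\bar\kappa_h(r)}\,\eta-\frac{\bar p_h(s,t)}{\bar\kappa_h(t)}V_h(t)+o(1).
\end{align*}
The factor in front of $V_h(t)$ converges to $\bar p_h(s,r-)(1+\Delta\bar\Phi_h(r))/\bar\kappa_h(r)$. If this limit is zero, then $\bar\Lambda_h$ has an atom of size one in $(s,r)$, and the factor vanishes near $r$. In either case, (b) gives $\liminf_{t\uparrow r}m(t)\leq m(r)$.

Let $t^*$ be the supremum of the $t<\bar\rho(x)$ such that $m\geq m(s)$ on $[s,t]$, and suppose that $t^*<\bar\rho(x)$. The two preceding paragraphs show that $m(t^*)\geq m(s)$, whether or not $t^*$ is a reset point of $\Lambda_h$. Some interval to the right of $t^*$ is regular for both models, so the inequality extends beyond $t^*$. This is a contradiction. Hence $y\leq\bar S_ty+\bar f_t$.

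The function $\bar V/\bar\kappa$ satisfies this relation with equality, so $c:=(V-\bar V)^+/\bar\kappa$ satisfies $c\leq\bar S_tc$. Since $\bar\kappa c\leq V^++\bar W$, the function $c$ is a subsolution of the second model and is bounded by a multiple of $g+\bar W/\bar\kappa$. It vanishes by Proposition~\ref{prop:max}.
\end{proof}

Neither the condition at reset points nor the growth condition can be dropped.

\begin{example}[Reset points]
Consider a survival model without interest in which the only payment is a unit premium at time $2$ if the insured is alive. Let the force of mortality be $1/(1-t)$ on $(0,1)$ and zero afterwards in the first model, and zero throughout in the second. While the insured is alive, $V=0$ on $[0,1)$ and $V=-1$ on $[1,2)$. Thus (a) holds with equality, but (b) fails at $r=1$, and $\bar V=-1<V$ at time zero.
\end{example}

\begin{example}[Growth]
Let the second model have a finite horizon and no reset points, and let the weight $g$ violate Theorem~\ref{thm:main}(b). By Proposition~\ref{prop:flow}, its Thiele equation has a solution $U\in\bar\cY(g)$ with $U\geq\bar V$ and $U\neq\bar V$. Define a first model by $\Lambda:=0$, $\Phi:=\bar\Phi$, $b:=0$, and
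\begin{align*}
B_h(\d v):=\bar B_h(\d v)+\int_\cZ\big(\bar b_h(v,j)+U_h^j(v)-U_h(v)\big)\bar\Lambda_h(\d v,\d j).
\end{align*}
Then $\Gamma^U=0$, and letting $t\to\infty$ in~\eqref{eq:defect} gives $V=U$. Condition (a) holds with equality and (b) is void, yet $V\leq\bar V$ fails. For such second models, the weights admitted in Theorem~\ref{thm:comparison} are therefore exactly those for which its conclusion always holds.
\end{example}

\end{document}
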